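\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Reductions of subgroups of semiabelian varieties}
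\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group of points on a semiabelian variety $X$ over a number field, and let $\ell$ be a prime number. We prove a closed formula for the density of the primes modulo which $G$ has size coprime to $\ell$. The density is a finite linear combination, with universal coefficients, of proportions of elements in the Galois group of one division field. Nothing is assumed about the size of the torsion fields or of the Kummer extensions. The division field is specified by two parameters of $(X,G)$, up to a correction that depends only on $\ell$ and $\dim X$ and vanishes for almost all $\ell$. For tori and elliptic curves no correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and aim}
How often is the order of $2+i$ in $(\Z[i]/p)^\times$ coprime to $3$? This happens for a proportion $\frac{41}{104}$ of the prime numbers $p$, and the proportion rises to $\frac{83}{104}$ if we take $(2+i)^3$ instead. The algebraic group behind this question is a torus of dimension two. Our aim is a formula for such densities that applies to every semiabelian variety and to every finitely generated group of points.

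The problem goes back to Hasse \cite{Hasse}. Debry and Perucca \cite[Theorem~2]{DP} obtained a closed formula for subgroups of the multiplicative group of a number field, and they left open the case of elliptic curves. There are also formulas for composite moduli \cite{Sgobba} and for one-dimensional tori \cite{Perucca}. Jones and Rouse \cite{JR} wrote the density as an $\ell$-adic integral when the Kummer extensions are maximal, and evaluated it for a generic point on an elliptic curve with maximal Galois image.

The closest earlier work is that of Lombardo and Perucca \cite{LP}, extended to composite moduli in \cite{BP}. For the product of an abelian variety and a torus they express the density as an integral and prove that it is rational. For a point on an elliptic curve they also give a procedure that evaluates the integral; see \cite{LR} for computations of this kind. Extensions that do not split show new behaviour: the density can vanish even for a Zariski dense group \cite{ND}.

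\subsection{Illustration of the results}
Let $K$ be a number field, and let $X\neq0$ be an extension over $K$ of an abelian variety $A$ of dimension $g$ by a torus $T$. Let $G\subset X(K)$ be generated by $a_1,\dots,a_r$, and let $\ell$ be a prime number. Ignoring finitely many primes $\p$ of $K$, we put
$$D:=\dens\{\p:\ \ell\nmid\sharp(G\bmod\p)\}\,.$$
For $n\geqslant1$, let $D_n$ be the density of the primes in this set for which, in addition, every eigenvalue $\omega$ of Frobenius on the Tate module $T_\ell X$ satisfies $v_\ell(\omega-1)<n$.

Each $D_n$ is a finite count. Write $b=2g+\dim T$, and let $K_n$ be the field generated by the points whose $\ell^n$-th multiple lies in $G$. Then $D_n$ is the proportion of elements of $\Gal(K_{bn}/K)$ that satisfy two explicit conditions, see Theorem~\ref{existence}. The coefficients of our formulas are
$$C_j(Q):=\frac{(-1)^{N-j}\,Q^{j(j+1)/2}}{\prod_{k=1}^{j}(Q^k-1)\prod_{k=1}^{N-j}(Q^k-1)}\,,\qquad\text{where }N:=2g^2+g+1+rb\,.$$

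Let $\Gamma\subset\GL_b(\Z_\ell)$ be the image of the Galois representation on $T_\ell(A\times T)$, let $L$ be its Zariski closure, and let $L(m)$ be the group of elements of $L(\Q_\ell)\cap\GL_b(\Z_\ell)$ that are congruent to $1$ modulo $\ell^m$. A \emph{division sequence} is a sequence $p=(\beta_n)_{n\geqslant0}$ in $X(\bar K)^r$ with $\beta_0=(a_1,\dots,a_r)$ and $\ell\beta_{n+1}=\beta_n$. Let $\Gamma_p\subset\Gamma$ be the image of its stabilizer in $\Gal(\bar K/K)$.

The \emph{level} is the smallest integer $s>v_\ell(2)$ such that $\Gamma_p\supset L(s)$ whenever $\Gamma_p$ is open in $\Gamma$. It always exists. For $X=A\times T$ it is at most the point from which the tower $K_n$ grows maximally, see Remark~\ref{tower}.

\begin{thm}\label{theorem1}
Let $X$ be a torus of any dimension, or an elliptic curve. Let $\mathfrak f$ be the conductor of the geometric endomorphism ring if $X$ is an elliptic curve with complex multiplication, and let $\mathfrak f=1$ otherwise. For every $G$ and every $\ell$ we have
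$$D=\sum_{j=0}^N C_j(\ell)\,D_{n+j}\qquad\text{for all }n\geqslant s+v_\ell(\mathfrak f)\,.$$
\end{thm}

In general the role of the conductor is played by a second parameter. The form $\operatorname{tr}(YZ)$ is nondegenerate on the Lie algebra $\fl$ of the reductive group $L$. The \emph{defect} $\delta=\delta(L)$ is the smallest integer $\delta\geqslant 0$ such that $\ell^\delta$ times the orthogonal projection $\Mat_b(\Q_\ell)\to\fl$ preserves $\Mat_b(\Z_\ell)$.

\begin{thm}\label{theorem2}
For every $d\geqslant1$ there is a positive integer $M$ with the following property. For every number field $K$, every semiabelian variety $X/K$ of dimension $d$, every finitely generated subgroup $G\subset X(K)$ and every prime number $\ell$, the density $D$ exists and
$$D=\sum_{j=0}^N C_j(\ell^2)\,D_{n+2j}\qquad\text{for all }n\geqslant s+\delta+v_\ell(M)\,.$$
\end{thm}

Thus, outside a finite set of primes $\ell$ that depends only on $\dim X$, one may take $n=s+\delta$. This range is sharp: the formula can fail for $n=s+\delta-1$, and the defect cannot be omitted, see Section~\ref{sharp}. We do not estimate $M$.

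The theorem does not depend on the Mumford--Tate conjecture. It also covers all connected commutative algebraic groups, because the unipotent part does not affect the density. For the multiplicative group, Theorem~\ref{theorem1} reduces to the summation of the last geometric series in the proof of \cite[Theorem~2]{DP}, see Example~\ref{gm}.

\subsection{Overview of the paper}
Section~\ref{parameters} describes the Galois groups involved. In Section~\ref{section-existence} we write $D-D_n$ as a finite sum of integrals of a class function over open subgroups of $\Gamma$.

In Section~\ref{integrals} we show that these integrals satisfy a linear recurrence in $n$, which starts within a bounded distance of $s+\delta$. The tools are borrowed from harmonic analysis on reductive groups: Harish-Chandra's descent \cite{HC}, Slodowy's slices \cite{Slodowy}, and the reduction along the nilpotent cone from the proof of Howe's finiteness theorem \cite{Howe,HC}.

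In Section~\ref{section-proof} we remove the bounded distance for almost all $\ell$. For this we combine Denef's formula \cite{Denef} with a dilation argument of the kind used for Ehrhart polynomials. Theorem~\ref{theorem2} is proven there, and Theorem~\ref{theorem1} in Section~\ref{special}.

\subsection{Notation}
We write $v=v_\ell$ for the valuation of $\bar\Q_\ell$ with $v(\ell)=1$, and $|\cdot|=\ell^{-v(\cdot)}$. Densities are natural densities. Reductive groups may be disconnected. The notation $L(m)$, $\fl$, $\delta(L)$ is used for any reductive subgroup $L\subset\GL_b$ over $\Q_\ell$. We put $\fl_\Z=\fl\cap\Mat_b(\Z_\ell)$, so that $L(m)=\exp(\ell^m\fl_\Z)$ for $m>v(2)$.

For an endomorphism $Z$ of a finite-dimensional $\Q_\ell$-vector space, $\lambda(Z)$ is the largest valuation of an eigenvalue of $Z$, and $\lambda(Z)=-\infty$ if the space is zero. If $\sum_j c_jz^j$ is the characteristic polynomial of $Z$, then the Newton polygon gives
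\begin{equation}\label{newton}
\lambda(Z)<n\iff v(c_0)<v(c_j)+jn\ \text{ for all }j\geqslant1\,.
\end{equation}

\section{Parameters describing the division fields}\label{parameters}

\subsection{The Galois action on division sequences}
Put $V=V_\ell A\oplus V_\ell T$. By Faltings \cite{Faltings}, the group $L$ is reductive. By Bogomolov \cite{Bogomolov} and the Weil pairing, $\Gamma$ is open in $L(\Q_\ell)$, and $L$ contains the elements $w(c)$ that act as $c$ on $V_\ell A$ and as $c^2$ on $V_\ell T$. The identity component $L^\circ$ is the group of scalars if $g=0$. Otherwise it projects isomorphically onto a subgroup of $\operatorname{GSp}(V_\ell A)$. In particular $\dim L\leqslant2g^2+g+1$.

The set $P$ of division sequences is a torsor under $(T_\ell X)^r$. It is compact and open in the associated affine space $P_\Q$ under $(V_\ell X)^r$. The group $\cG=\Gal(\bigcup_nK_n/K)$ acts faithfully on $P_\Q$ by affine maps. Let $H$ be its Zariski closure and $\fh=\Lie H$, and write $\sigma\mapsto\bar\sigma$ for the surjection $H\to L$. The subscript $p$ on $\cG$, $H$ or $\fh$ denotes the stabilizer of $p$.

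\begin{prop}\label{structure}
The group $\cG$ is open in $H(\Q_\ell)$. Moreover, there are an orbit $O\subset P_\Q$ of $H(\Q_\ell)$ and an $L$-stable subspace $W\subset V^r$ with the following properties.
\begin{itemize}
\item[(a)] If $\sigma\in\cG$ and $1$ is not an eigenvalue of $\bar\sigma$, then the unique fixed point of $\sigma$ in $P_\Q$ lies in $O$.
\item[(b)] The set $O\cap P$ is a finite union of $\cG$-orbits, and it consists of those $p\in P$ for which $\Gamma_p$ is open. In particular the level exists.
\item[(c)] For $p\in O$ and $\sigma\in\cG_p$ we have $\det(\Ad\sigma-1\mid\fh/\fh_p)=\det(\bar\sigma-1\mid W)$.
\end{itemize}
\end{prop}

\begin{proof}
The kernel $U$ of $H\to L$ is unipotent. By Mostow's theorem \cite{Mostow} we may write $H=U\rtimes L$, and every semisimple element of $H(\Q_\ell)$ is conjugate under $U(\Q_\ell)$ to an element of $L$. The weights of $w$ on $\Lie U$ lie in $\{1,2\}$, so $\Lie U\subset[\fh,\fh]$. Since $\fh$ is the algebraic hull of $\Lie\cG$, we have $[\fh,\fh]\subset\Lie\cG$ by \cite[Corollary~7.9]{Borel}. As $\Lie\cG$ maps onto $\fl$, it equals $\fh$, and $\cG$ is open.

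By complete reducibility, $L$ fixes a point $p_0\in P_\Q$. Put $O=H(\Q_\ell)p_0=U(\Q_\ell)p_0$. This set is closed, because orbits of unipotent groups on affine varieties are closed and unipotent groups have trivial Galois cohomology.

In (a), the element $\sigma$ and its semisimple part commute and have one fixed point each. These points therefore coincide, and the second one lies in $O$.

The $\cG$-orbits in the compact set $O\cap P$ are open, hence finite in number. For $p\in O$ the group $H_p$ contains a conjugate of $L$, so $\Gamma_p$ is open. Conversely, an open $\Gamma_p$ contains some $w(c)$ with $c^2\neq1$, and then $p\in O$ by (a). The groups $L(m)$ are normalized by $\Gamma$, so one value of $m$ serves for a whole orbit. This proves (b).

Let $W$ be the tangent space of $O$ at $p_0$. It is an $L$-submodule of $(V_\ell X)^r\cong V^r$, and it is isomorphic to $\fh/\fh_{p_0}$. The normal unipotent subgroup $U\cap H_{p_0}$ of $H_{p_0}$ acts trivially on the composition factors of $W$. Hence the identity in (c) holds on $H_{p_0}$, and conjugating by $U(\Q_\ell)$ gives it for all $p\in O$.
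\end{proof}

\begin{rem}\label{tower}
Suppose that $X=A\times T$, and that $[K_{m+1}:K_m]=\ell^{\dim\cG}$ for some $m>v(2)$. Then $s\leqslant m$. Indeed, let $H(m)$ be the group of elements of $H(\Q_\ell)$ that act trivially on $P$ modulo $\ell^m$. Its Frattini subgroup is $H(m+1)$, of index $\ell^{\dim\cG}$, so the assumption means that $\cG\supset H(m)$. For $p\in O\cap P$ and $x\in L(m)$, the affine map with linear part $x$ that fixes $p$ lies in $H(m)$. Hence $x\in\Gamma_p$.
\end{rem}

\subsection{The possible monodromy groups}
We consider tuples $(L,V_1,\dots,V_b)$, where $L\subset\GL_b$ is reductive and the standard representation is the direct sum of the $L$-stable subspaces $V_i$. To $X$ and $\ell$ we attach such a tuple, choosing each $V_i$ to be zero or irreducible over $\Q_\ell$.

\begin{lem}\label{types}
For each $d$ there are finitely many smooth irreducible $\Q$-varieties $\cC$ parametrizing such tuples, with the following properties.
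\begin{itemize}
\item[(a)] For all $K$ and $\ell$, and all $X/K$ of dimension $d$, the attached tuple is a $\Q_\ell$-point of one of them.
\item[(b)] The orbits of $\GL_b(\Z_\ell)$ on $\cC(\Q_\ell)$ are open, and $\GL_b(\Q_\ell)$ has finitely many orbits.
\end{itemize}
\end{lem}

\begin{proof}
We use two consequences of Serre's work \cite{Serre}, see also \cite{Chi,Zywina}. First, the order of $L/L^\circ$ is bounded in terms of $d$. Second, a maximal torus of $L$ is conjugate over $\bar\Q_\ell$ to one of finitely many diagonal tori that depend only on $d$. (Some Frobenius torus is maximal, and a Frobenius torus is determined by vectors of slopes, which are rational numbers in $[0,1]$ with bounded denominators.) These results are stated for abelian varieties. They extend to $A\times T$ by the above description of $L^\circ$, since the splitting field of $T$ has bounded degree.

Once the maximal torus is fixed, the roots are differences of weights, and they determine the coroots through the trace form. The root datum and the weights determine $L^\circ$ up to conjugacy. The normalizer of $L^\circ$ modulo $L^\circ$ has finitely many conjugacy classes of subgroups of bounded order. Finally, $V$ has finitely many decompositions up to automorphisms of the representation. So our tuples lie in finitely many geometric conjugacy classes, all defined over $\bar\Q$ and independent of $\ell$.

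If we record $L$ by its equations of bounded degree, each class is an orbit in a product of Grassmannians. Let $\cC$ be the union of the Galois conjugates of such an orbit. Then (b) follows from the smoothness of orbit maps and from the finiteness of the Galois cohomology of linear algebraic groups over $\Q_\ell$ \cite{BS}.
\end{proof}

\section{The existence of the density}\label{section-existence}

For a compact open set $C\subset L(\Q_\ell)$ and a Haar measure $dx$, put
\begin{equation}\label{In}
I_n(C)=\int_{x\in C,\ \lambda(x-1)\geqslant n}|\det(x-1\mid W)|\,dx\,.
\end{equation}

\begin{thm}\label{existence}
The density $D_n$ exists. It is the proportion of $\sigma\in\Gal(K_{bn}/K)$ that fix an $\ell^{bn}$-th division point of each $a_i$ and satisfy $\lambda(\bar\sigma-1)<n$. The density $D$ exists and equals $\lim_nD_n$. Moreover,
\begin{equation}\label{orbit}
D-D_n=\sum_{p\in\cG\backslash(O\cap P)}\frac{I_n(\Gamma_p)}{\vol(\Gamma_p)}\,.
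\end{equation}
\end{thm}

\begin{proof}
The interpretation by fixed points is that of \cite[Theorem~3.2]{JR}. Let $\p\nmid\ell$ be a prime of good reduction for $X$ and the $a_i$. Multiplication by $\ell^n$ is then finite \'etale on the model of $X$ at $\p$. An element of a finite abelian group has order coprime to $\ell$ if and only if it is divisible by every power of $\ell$. By the compactness of $P$, we get that $\ell\nmid\sharp(G\bmod\p)$ if and only if the Frobenius at $\p$ lies in the set $F\subset\cG$ of elements that have a fixed point in $P$.

Apply \eqref{newton} to $Z=\bar\sigma-1$. The inequality for $j=b$ reads $v(c_0)<bn$, so the condition $\lambda(\bar\sigma-1)<n$ depends only on the $c_j$ modulo $\ell^{bn}$. When it holds, $(\sigma-1)T_\ell X$ contains $\ell^{bn}T_\ell X$. Then $\sigma$ has a fixed point in $P$ if and only if it has one modulo $\ell^{bn}$. The Chebotarev Density Theorem now gives the assertion on $D_n$.

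Let $\mu$ be the Haar probability measure of $\cG$, and let $\varepsilon_n$ be the measure of the set where $\lambda(\bar\sigma-1)\geqslant n$. The lower and upper densities of our set of primes, as well as $\mu(F)$, lie between $D_n$ and $D_n+\varepsilon_n$. Every coset of the infinite group $\Gamma\cap w(\Z_\ell^\times)$ contains only finitely many elements with eigenvalue $1$, so $\varepsilon_n\to0$ by Fubini's theorem. Hence $D=\mu(F)=\lim_nD_n$.

Thus $D-D_n$ is the measure of the set of $\sigma$ with $n\leqslant\lambda(\bar\sigma-1)<\infty$ whose fixed point lies in $P$, and hence in $O\cap P$. We compute the contribution of an orbit $\cG p$ as in Weyl's integration formula. Choose a compact submanifold $\Sigma\subset\cG$ of representatives for $\cG/\cG_p$, with the invariant probability measure of the quotient. The map $(u,\sigma)\mapsto u\sigma$ from $\Sigma\times\cG_p$ to $\cG$ is a bijection preserving the probability measures. The map $(u,\sigma)\mapsto u\sigma u^{-1}$, restricted to $n\leqslant\lambda(\bar\sigma-1)<\infty$, is a bijection onto the set to be measured. In left invariant trivializations the two differentials are
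$$(\xi,\eta)\mapsto\Ad(\sigma^{-1})\xi+\eta\qquad\text{and}\qquad(\xi,\eta)\mapsto\Ad(u)\big(\Ad(\sigma^{-1})\xi-\xi+\eta\big)\,,$$
where $\eta\in\fh_p$ and $\xi$ lies in a complement of $\fh_p$. By compactness $|\det\Ad(u)|=1$. So the second map has Jacobian $|\det(\Ad\sigma-1\mid\fh/\fh_p)|$, and \eqref{orbit} follows from Proposition~\ref{structure}(c).
\end{proof}

\section{Integrals over cosets}\label{integrals}

We say that a sequence $(u_n)$ is \emph{of type $k$ from $n_1$ on} if, for $n\geqslant n_1$, it agrees with a linear combination of the sequences $(\pm\ell^{-j})^n$ with $0\leqslant j\leqslant k$. If $E$ is the shift $(Eu)_n=u_{n+1}$, this means that
\begin{equation}\label{recurrence}
(\mathcal R_ku)_n=0\ \text{ for }n\geqslant n_1\,,\qquad\text{where }\ \mathcal R_k=\prod_{j=0}^k(\ell^{2j}E^2-1)\,.
\end{equation}

In this section $\ell$ is fixed, and $L$ is any reductive subgroup of $\GL_b$ over $\Q_\ell$. By a \emph{pair} $(\fg,V)$ we mean the Lie algebra of a connected reductive subgroup $R\subset\GL(V)$ over $\Q_\ell$. In both settings $W$ denotes a subrepresentation of some power of the given representation, and $f(Z)=|\det(Z\mid W)|$. \emph{All neighbourhoods and all bounds on $n$ in this section are independent of $W$.}

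A \emph{test measure} on an $\ell$-adic manifold is a signed measure with compact support and with locally constant density in charts. For a test measure $\nu$ on $\fg$, or on an affine subspace of $\fg$, we put
$$J_n(\nu)=\int_{\lambda(Z)\geqslant n}f(Z)\,d\nu(Z)\,.$$
We write $J_n(B)$ if $\nu$ is the Lebesgue measure on a compact open set $B$.

\subsection{Descent}
Let $Z\in\fg$ have Jordan decomposition $Z_{\rm s}+Z_{\rm n}$, and write $\fc(\cdot)$ for centralizers. Put $V^Z=\ker Z_{\rm s}$ and $W^Z=\ker(Z_{\rm s}\mid W)$, and let $\fg^Z$ be the image of $\fc(Z_{\rm s})$ in $\operatorname{End}(V^Z)$. Then $(\fg^Z,V^Z)$ is a pair, and $Z|_{V^Z}$ is a nilpotent element of it. Since $Z_{\rm s}$ maps to zero, we have $\dim\fg^Z<\dim\fg$ unless $Z$ is nilpotent.

\begin{lem}\label{descent}
\begin{itemize}
\item[(a)] There are a neighbourhood $\Omega$ of $Z$, a submersion $\pi:\Omega\to\fg^Z$ with $\pi(Z)=Z|_{V^Z}$, and an integer $n_1$ such that the following holds on $\Omega$. The function $f$ is a constant multiple of $|\det(\pi(\cdot)\mid W^Z)|$, and for $n\geqslant n_1$ the conditions $\lambda\geqslant n$ and $\lambda\circ\pi\geqslant n$ are equivalent.
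\item[(b)] Near every point of $L(\Q_\ell)$, the functions $f(x-1)$ and $\lambda(x-1)$ are described in the same way by a submersion to a pair of dimension at most $\dim L$, with a representation of dimension at most $\dim W$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\Sigma\subset R(\Q_\ell)$ be a submanifold through $1$ with tangent space $[\fg,Z_{\rm s}]$. This space is a complement of $\fc(Z_{\rm s})$ on which $\operatorname{ad}Z$ is invertible. So the map $\Sigma\times\fc(Z_{\rm s})\to\fg$ given by $(u,Y)\mapsto\Ad(u)(Z_{\rm s}+Y)$ is a local isomorphism at $(1,Z_{\rm n})$. In these coordinates put $\pi(u,Y)=Y|_{V^Z}$.

For $Y$ near $Z_{\rm n}$, the eigenvalues of $Z_{\rm s}+Y$ on the stable complement $Z_{\rm s}V$ of $V^Z$ have bounded valuation, and the absolute value of its determinant on $Z_{\rm s}W$ is constant. It is enough to arrange the latter for the finitely many irreducible $W$.

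(b) Let $x=x_{\rm s}x_{\rm u}$ be the Jordan decomposition. The connected centralizer $R$ of $x_{\rm s}$ in $L$ is reductive and contains $x_{\rm u}$. Take $\Sigma$ tangent to $(\Ad x_{\rm s}-1)\fl$. Then the map $\Sigma\times R(\Q_\ell)\to L(\Q_\ell)$ given by $(u,y)\mapsto ux_{\rm s}yu^{-1}$ is a local isomorphism at $(1,x_{\rm u})$. Near $x_{\rm u}$ the logarithm is a local isomorphism from $R(\Q_\ell)$ to $\Lie R$, and all eigenvalues satisfy $v(\log\omega)=v(\omega-1)$. Let $\pi(u,y)$ be the restriction of $\log y$ to $\ker(x_{\rm s}-1)$, and conclude as in (a).
\end{proof}

\subsection{The recurrence}
For a nilpotent $e\in\fg$ put $\kappa(e)=\frac12(\dim\fg+\dim\fc(e))$. This is an integer because adjoint orbits have even dimension. For any $Z\in\fg$, let $\kappa(Z)$ be $\kappa(Z|_{V^Z})$, computed in $\fg^Z$. We have $0\leqslant\kappa\leqslant\dim\fg$.

\begin{prop}\label{eventual}
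Let $\nu$ be a test measure on $\fg$ such that $\kappa\leqslant k$ on its support. Then $J_n(\nu)$ is of type $k+\dim W$ from some $n_1$ on.
\end{prop}

\begin{proof}
We use induction on $k$ for all pairs at once, starting with $k=-1$, where $\nu=0$. By a partition of the support and Lemma~\ref{descent}(a), it suffices to treat the test measures supported in a small neighbourhood of a nilpotent element $e$ with $\kappa(e)=k$.

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,e')$, which is zero if $e=0$. Let $\gamma$ be the cocharacter of $R$ with derivative $h$. We have $\fg=[\fg,e]\oplus\fc(e')$. The eigenvalues of $\operatorname{ad}h$ on $\fc(e')$ are integers $-m_i\leqslant0$, and $\sum_i(m_i+2)=2k$. Let $B$ be the translate by $e$ of a small lattice in $\fc(e')$ spanned by eigenvectors. For a suitable submanifold $\Sigma\subset R(\Q_\ell)$, conjugation identifies $\Sigma\times B$ with a neighbourhood of $e$. On this neighbourhood $f$, $\lambda$ and $\kappa$ depend only on the second coordinate.

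We claim that $\kappa(Z)<k$ for $Z\in B\setminus\{e\}$. As $B$ is small, we have $[\fg,Z]+\fc(e')=\fg$, so $\dim\fc(Z)\leqslant\dim\fc(e)$. If $Z$ is nilpotent, then $Z\in[\fg,Z]$. Hence $2Z-[h,Z]$ is a nonzero element of $[\fg,Z]\cap\fc(e')$, and the inequality is strict. If $Z$ is not nilpotent, then $\dim\fg^Z<\dim\fg$. Moreover, $\fg^Z$ is a direct factor of the reductive algebra $\fc(Z_{\rm s})$, so the centralizer of $Z|_{V^Z}$ in $\fg^Z$ is a quotient of $\fc(Z)$. This proves the claim.

By induction, test measures on $B\setminus\{e\}$ give sequences that are eventually of type $k-1+\dim W$. Every test measure on $B$ is the sum of such a measure and a multiple of the Lebesgue measure, so it remains to consider $J_n(B)$.

The map $\vartheta=\ell^2\Ad\gamma(\ell)^{-1}$ fixes $e$ and has the eigenvalues $\ell^{m_i+2}$ on $\fc(e')$. It increases $\lambda$ by $2$ and multiplies $f$ by $\ell^{-2\dim W}$. Therefore
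$$J_n(B)-\ell^{-2(k+\dim W)}J_{n-2}(B)=J_n(B\setminus\vartheta B)\,.$$
The right side is eventually of type $k-1+\dim W$. Solving this recurrence only adds the two sequences $(\pm\ell^{-k-\dim W})^n$.
\end{proof}

\subsection{The start of the recurrence}

\begin{prop}\label{uniform}
For every pair $(\fg,V)$ and every lattice $\Lambda\subset\fg$ there is an integer $c$ with the following property. For all $Z\in\fg$ and $m\in\Z$, the sequence $J_n(Z+\ell^m\Lambda)$ is of type $\dim\fg+\dim W$ from $m+c$ on.
\end{prop}

\begin{proof}
We use induction on $\dim\fg$, the case $\fg=0$ being clear. Since $J_n(\ell B)$ is a constant multiple of $J_{n-1}(B)$, we may take $m=0$.

The statement does not depend on the lattice. We take for $\Lambda$ the Moy--Prasad lattice \cite{MP} of depth zero at a special vertex in the apartment of a maximal split torus. It is the sum of its intersections with the weight spaces of this torus, and it is stable under the stabilizer of the vertex. By the Iwasawa decomposition \cite{Tits}, every parabolic subgroup of $R$ is then defined by a cocharacter whose grading $\fg=\bigoplus\fg_i$ satisfies $\Lambda=\bigoplus(\Lambda\cap\fg_i)$. Let $\|\cdot\|$ be the norm with unit ball $\Lambda$ and values in $\ell^\Z\cup\{0\}$.

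We claim that every $Z_0$ of norm $1$ has a neighbourhood $\Omega$, and integers $k_0$ and $c_0$, such that one of the following holds for all $k\geqslant k_0$ and $Z\in\ell^{-k}\Omega$:
\begin{itemize}
\item[(i)] the sequence $J_n(Z+\Lambda)$ is of the required type from $c_0$ on;
\item[(ii)] it is a linear combination of sequences $J_n(Z'+\Lambda)$ with $\|Z'\|<\|Z\|$.
\end{itemize}
This suffices. Indeed, finitely many $\Omega$ cover the unit sphere, the finitely many cosets of $\Lambda$ that are left out are covered by Proposition~\ref{eventual}, and we conclude by induction on $\|Z\|$.

Suppose that $Z_0$ is not nilpotent. Complete the submersion $\pi$ of Lemma~\ref{descent}(a) to a chart near $Z_0$. On a small compact open set this chart is bi-Lipschitz and its Jacobian has constant absolute value. So there is a lattice $\Lambda'\subset\fg^{Z_0}$ such that, for $\Omega$ small and $k$ large, the image under $\pi$ of the Lebesgue measure on $\ell^k(Z+\Lambda)$ is a linear combination of Lebesgue measures on cosets of $\ell^k\Lambda'$. We have $\dim\fg^{Z_0}<\dim\fg$. By induction there is therefore $c_0$ such that $J_n(\ell^k(Z+\Lambda))$ is of the required type from $\max(n_1,k+c_0)$ on. For $k\geqslant n_1-c_0$, rescaling gives (i).

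Now suppose that $Z_0=e$ is nilpotent. Complete it to a triple $(e,h,e')$, and let $\fn$ be the sum of the positive eigenspaces of $\operatorname{ad}h$. Then $\fn$ is the nilradical of a parabolic subalgebra, and $e\in\fn\subset[\fg,e]$. Choose a cocharacter $\gamma$ whose grading splits $\Lambda$ and satisfies $\fn=\bigoplus_{i>0}\fg_i$. For $a=\Ad\gamma(\ell)$ we have $\|ae\|<1$ and
$$\Lambda_1:=\Lambda+a^{-1}\Lambda=\Lambda+(a^{-1}\Lambda\cap\fn)\,.$$
So there is a finite set of elements $\xi\in\fg$ such that the $[\xi,e]$ represent $\Lambda_1/\Lambda$. If $\Omega$ is small and $k$ is large, each $\exp(\ell^k\xi)\in R(\Q_\ell)$ preserves $\Lambda$, and
$$\Ad(\exp\ell^k\xi)Z\equiv Z+[\xi,\ell^kZ]\equiv Z+[\xi,e]\pmod\Lambda\,,$$
because the remaining terms have norm $O(\ell^{-k})$. Hence all cosets of $\Lambda$ in $Z+\Lambda_1$ are conjugate. Conjugation preserves $f$, $\lambda$ and the measure, so
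$$[\Lambda_1:\Lambda]\,J_n(Z+\Lambda)=J_n(Z+\Lambda_1)=J_n(aZ+a\Lambda+\Lambda)\,.$$
The last set is a finite union of cosets of $\Lambda$. For $\Omega$ small and $k$ large, its elements have norm less than $\|Z\|$. This gives (ii).
\end{proof}

\begin{cor}\label{fixed-ell}
For every reductive $L\subset\GL_b$ over $\Q_\ell$ there is an integer $c$ with the following property. Let $L'$ be conjugate to $L$ under $\GL_b(\Q_\ell)$, let $m\geqslant1$, and let $C$ be a coset of $L'(m)$ in $L'(0)$. Then $I_n(C)$ is of type $\dim L+\dim W$ from $m+\delta(L')+c$ on.
\end{cor}

\begin{proof}
There is a finite union $\mathcal K$ of compact open subgroups of $L(\Q_\ell)$ that contains a conjugate of every compact subgroup. Indeed, a compact subgroup stabilizes a facet of the reduced building of $L^\circ$, and there are finitely many facets up to conjugacy \cite{Tits}. The stabilizer of a facet has a compact open normal subgroup with finitely generated, virtually abelian quotient. Such a quotient has finitely many conjugacy classes of finite subgroups.

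Cover $\mathcal K$ by finitely many neighbourhoods as in Lemma~\ref{descent}(b). Push the measures forward as in case (i) above, and apply Proposition~\ref{uniform}. We obtain $c_1$ such that, for all $x\in\mathcal K$ and all large $k$, the sequence $I_n(xL(k))$ is of the required type from $k+c_1$ on.

Write $L'=uLu^{-1}$, choosing $u$ such that $u^{-1}L'(0)u\subset\mathcal K$. There is a positive integer $t$ with $x^t\in L(2)$ for all $x\in\mathcal K$. Taking logarithms on $u^{-1}L'(2)u$ gives $t\,u^{-1}\fl'_\Z u\subset\fl_\Z$. The dual of $\fl'_\Z$ for the trace form is the orthogonal projection of $\Mat_b(\Z_\ell)$ to $\fl'$, so it lies in $\ell^{-\delta(L')}\fl'_\Z$. Since $\fl_\Z$ is contained in its own dual, dualizing the inclusion gives
$$u^{-1}\fl'_\Z u\supset t\,\ell^{\delta(L')}\fl_\Z\,.$$
So, for a sufficiently large constant $c_2$, the set $u^{-1}Cu\subset\mathcal K$ is a finite union of cosets of $L(m+\delta(L')+c_2)$. Take $c=c_1+c_2$.
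\end{proof}

\section{A closed-form expression for the density}\label{section-proof}

We now show that, for the groups of Lemma~\ref{types}, we may take $c=0$ in Corollary~\ref{fixed-ell} when $\ell$ is large.

\subsection{Conical functions}
An \emph{exponential polynomial} on $\Z^k$ is a finite sum of products of a polynomial and a homomorphism $\Z^k\to\mathbb C^\times$. Periodic functions are examples. In one variable, an exponential polynomial that vanishes at all large integers is zero.

We call a function on $\Z^k$ \emph{conical} if $\mathbb R^k$ has a finite partition into relatively open rational polyhedral cones, on each of which the function agrees with an exponential polynomial. Write points as $(y,n)$ with $n$ the last coordinate. The partition can be refined to a \emph{cylindrical} one: over each cone of a partition of $\mathbb R^{k-1}$, its members are the graphs of rational linear functions $\alpha_1<\dots<\alpha_t$ of $y$ and the bands below, between and above them.

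\begin{lem}\label{conical}
Let $\cZ$ be a smooth irreducible $\Q$-variety, let $h_1,\dots,h_t$ be nonzero rational functions on it, and let $\omega$ be a nonzero rational form of top degree. There is a bound $\ell_0$, depending only on these data, such that the following holds for $\ell>\ell_0$. Let $\mathcal P\subset\mathbb R^t\times\mathbb R^k$ be a finite union of relatively open rational polyhedral cones, and let $\psi:\mathcal P\to\mathbb R$ be linear on each of them. Write $v(h)=(v(h_1),\dots,v(h_t))$. Then the function
$$z\longmapsto\int_{\{x\in\cZ(\Q_\ell)\,:\,(v(h(x)),z)\in\mathcal P\}}\ell^{-\psi(v(h(x)),z)}\,|\omega|$$
on $\Z^k$ is conical, provided that its values are finite.
\end{lem}

\begin{proof}
By Hironaka's theorem we may replace $\cZ$ by a smooth projective birational model on which the divisors of the $h_i$ and of $\omega$ are supported on a divisor with simple normal crossings. This only affects null sets. For large $\ell$ all these data have good reduction. As in \cite{Denef}, each residue class is then a product of copies of $\ell\Z_\ell$, on which the $h_i$ and the coefficient of $\omega$ are monomials times functions of absolute value $1$. Our function is therefore a linear combination of sums, over the valuations of the coordinates, of nonnegative conical functions of these valuations and $z$.

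It remains to see that a convergent sum of a conical function over its last variable is conical. Take a cylindrical partition. The functions $\lfloor\alpha_i\rfloor$ and $\lceil\alpha_i\rceil$ are linear plus periodic, so substituting them into an exponential polynomial gives an exponential polynomial. This settles the graphs. A bounded band contributes
$$\Phi(y,\lceil\alpha_{i+1}(y)\rceil)-\Phi(y,\lfloor\alpha_i(y)\rfloor+1)\,,$$
where $\Phi$ is an exponential polynomial such that $\Phi(y,n+1)-\Phi(y,n)$ is the summand. This holds even if the band contains no integer above $y$, because $\alpha_i(y)<\alpha_{i+1}(y)$. On an unbounded band, convergence forces the terms whose exponential does not decay in $n$ to cancel for each $y$. The remaining terms are summed in the same way.
\end{proof}

\begin{lem}\label{dilation}
Let $B(y,n)$ be conical, and let $\alpha$ be a rational linear function of $y$. Suppose that there is a constant $c$ such that, for every $y$, the sequence $B(y,n)$ is of type $k$ on the range $n\geqslant\alpha(y)+c$. Then it is of type $k$ on the range $n>\alpha(y)$.
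\end{lem}

\begin{proof}
Take a cylindrical partition and fix a cone $\tau$ of the base. Let $B_\infty$ be the exponential polynomial of the top band over $\tau$. For an integral $y\in\tau$, the sequence $B_\infty(y,n)$ agrees for large $n$ with the combination of exponentials given by the assumption. It therefore equals this combination, and $B(y,n)=B_\infty(y,n)$ for $n\geqslant\alpha(y)+c$.

Let $z=(y,n)$ be integral with $y\in\tau$ and $n>\alpha(y)$. All positive multiples $jz$ lie in the same cone, so $B(jz)-B_\infty(jz)$ is an exponential polynomial in $j\geqslant1$. It vanishes for large $j$, since then $jn\geqslant\alpha(jy)+c$. Hence it vanishes for $j=1$.
\end{proof}

\subsection{The formula}

\begin{thm}\label{cosets}
Let $\cC$ be one of the varieties of Lemma~\ref{types}. There is a positive integer $M_\cC$ with the following property. Let $\ell$ be a prime number, let $(L,V_1,\dots,V_b)\in\cC(\Q_\ell)$, and let $W=\bigoplus V_i^{r_i}$ with any $r_i\geqslant0$. If $m\geqslant1$ and $C$ is a coset of $L(m)$ in $L(0)$, then $I_n(C)$ is of type $\dim L+\dim W$ from $m+\delta(L)+v_\ell(M_\cC)$ on.
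\end{thm}

\begin{proof}
By Lemma~\ref{types}(b) and Corollary~\ref{fixed-ell}, for each $\ell$ the assertion holds with some constant $c(\ell)\geqslant0$ in place of $v_\ell(M_\cC)$. It suffices to show that it holds with the constant $0$ for all $\ell$ beyond a bound that depends only on $\cC$. To do so, we take a mean square over all groups and all cosets.

Choose a transcendence basis $(t_i)$ of the function field of $\cC$, and give $\cC(\Q_\ell)$ the measure
$$dy=\prod_i\max(1,|t_i|)^{-2}\cdot\Big|\bigwedge_i dt_i\Big|\,.$$
It is finite, and it is positive on nonempty open sets. Write $L_y$ for the group belonging to $y\in\cC$. Choose a nonzero rational section of the top exterior power of $\Lie L_y$, with Pl\"ucker coordinates $q_i$, and let $\eta$ be the dual left invariant form. We use on $L_y(\Q_\ell)$ the Haar measure that gives volume $1$ to the lattice of integral matrices in $\Lie L_y$. For almost all $y$ it equals $\max_i|q_i|\cdot|\eta|$. The volume of $L_y(0)$ is at most $\sharp\GL_b(\Z/\ell^2\Z)$.

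Fix the $r_i$. For $(a,a',n',n)\in\Z^4$ with $a\geqslant0$ put
$$B(a,a',n',n)=\int_{\delta(L_y)=a'}\ \sum_{C\in L_y(0)/L_y(a+1)}I_{n'}(C)\,I_n(C)\ dy\,,$$
and put $B=0$ if $a<0$. These numbers are finite. They are integrals over the smooth $\Q$-variety of triples $(y,x,x')$ with $x,x'\in L_y$. The domain of integration is given by $a\geqslant0$ and
$$x,x'\in\GL_b(\Z_\ell),\quad v(x-x')>a,\quad\delta(L_y)=a',\quad\lambda(x'-1)\geqslant n',\quad\lambda(x-1)\geqslant n\,,$$
where the valuation of a matrix is the least valuation of an entry.

Each condition is a Boolean combination of \emph{homogeneous} linear inequalities in $a,a',n',n$ and in the valuations of finitely many rational functions. For $\delta$ we use the entries of the orthogonal projection, and for $\lambda$ we use \eqref{newton}. With respect to the form $\bigwedge dt_i\wedge\eta(x)\wedge\eta(x')$, the integrand is a product of powers of maxima of absolute values of rational functions. These functions do not depend on $\ell$ or on the $r_i$. We apply Lemma~\ref{conical} to each irreducible component, giving the valuation $\infty$ to any function that vanishes identically on it. It follows that $B$ is conical for all $\ell$ beyond a bound that depends only on $\cC$.

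The number $k=\dim L_y+\dim W$ is constant on $\cC$. By \eqref{recurrence}, the sequence $n\mapsto B(a,a',n',n)$ is of type $k$ from $a+1+a'+c(\ell)$ on. By Lemma~\ref{dilation}, it is of type $k$ from $a+1+a'$ on, for every $n'$. Applying $\mathcal R_k$ in both variables $n$ and $n'$, we get
$$\int_{\delta(L_y)=a'}\ \sum_C\big(\mathcal R_kI(C)\big)_n^2\ dy=0\qquad\text{for }n\geqslant a+1+a'\,.$$
The integrand is nonnegative. Like $\delta(L_y)$, it is constant on the orbits of $\GL_b(\Z_\ell)$, which have positive measure. So it vanishes for every $y$ with $\delta(L_y)=a'$. Taking $a=m-1$ and $a'=\delta(L)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
Let $M$ be the product of the integers $M_\cC$ for the given dimension. The representation $W$ of Proposition~\ref{structure} is isomorphic to a sum of copies of the $V_i$, and $\dim L+\dim W\leqslant N$. Each group $\Gamma_p$ in \eqref{orbit} is a finite union of cosets of $L(s)$. By Theorem~\ref{cosets}, the sequence $D-D_n$ is of type $N$ from $s+\delta+v_\ell(M)$ on. It tends to zero, so on this range it is a combination of the sequences $(\pm\ell^{-k})^n$ with $1\leqslant k\leqslant N$.

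The $q$-binomial theorem gives
\begin{equation}\label{binomial}
\sum_{j=0}^NC_j(Q)\,z^j=\prod_{k=1}^N\frac{Q^kz-1}{Q^k-1}\,.
\end{equation}
Take $Q=\ell^2$. The polynomial vanishes at $z=\ell^{-2k}$ for $1\leqslant k\leqslant N$, so $\sum_jC_j(\ell^2)(D-D_{n+2j})=0$. Its value at $z=1$ is $1$, and the formula follows.
\end{proof}

\section{Special cases and examples}\label{special}

\subsection{Tori and elliptic curves}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
Put $m=s+v(\mathfrak f)$, and let $C$ be a coset of $L(s)$ in one of the groups $\Gamma_p$ of \eqref{orbit}. By \eqref{binomial} with $Q=\ell$, it suffices to show that for $n\geqslant m$ the sequence $I_n(C)$ is a combination of the $\ell^{-kn}$ with $1\leqslant k\leqslant N$. We call these $k$ the exponents.

\smallskip
\textbf{Tori.} We have $C=x(1+\ell^m\Z_\ell)$, where $x$ is a scalar times a matrix of finite order. Distinct roots of unity satisfy $v(\zeta-\zeta')\leqslant1/(\ell-1)<m$. Hence at most one eigenvalue $\omega$ of $x$, counted without multiplicity, satisfies $v(\omega-1)\geqslant m$. If there is none, then $I_n(C)=0$ for $n\geqslant m$. Otherwise $\omega\in\Q_\ell$ by uniqueness, and we may choose $x$ such that $\omega=1$. At the point $x(1+y)$, the condition in \eqref{In} is $v(y)\geqslant n$, and the integrand is a constant times $|y|^k$ for some $k\leqslant rb$. The only exponent is $k+1$.

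\smallskip
\textbf{Elliptic curves with complex multiplication.} Let $\OO$ be the maximal order of the quadratic $\Q_\ell$-algebra $\fl$. If $C\subset L^\circ$, then $C-1$ is a finite union of cosets of $\ell^m\OO$. If $\fl$ is a field, the condition $\lambda\geqslant n$ defines the set $\ell^n\OO$, and the only exponent is $2+\dim W$. If $\fl=\Q_\ell^2$, the condition is $\max(v(y_1),v(y_2))\geqslant n$, and the integrand is $|y_1|^{k_1}|y_2|^{k_2}$ with $k_i\leqslant r$. By inclusion and exclusion, the exponents are among $k_1+1$, $k_2+1$ and $k_1+k_2+2$.

If $C\not\subset L^\circ$, then $V$ is irreducible, so $W\cong V^k$ with $k\leqslant r$. An element $x\in C$ has trace zero and eigenvalues $\pm\sqrt u$, where $u=-\det x$. The integrand is $|1-u|^k$, and for $n>v(2)$ the condition is $v(1-u)\geqslant n+v(2)$. On each coset of the scalars $1+\ell^m\Z_\ell$, the quantity $u$ is uniformly distributed on a coset of $1+2\ell^m\Z_\ell$. So the only exponent is $k+1$.

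\smallskip
\textbf{Elliptic curves without complex multiplication.} By Serre's open image theorem, $L=\GL_2$. So $W\cong V^k$ with $k\leqslant r$, and $I_n(C)$ is proportional to $J_n(Z+\ell^m\Lambda)$ for some $Z$ in $\Lambda=\Mat_2(\Z_\ell)$. We treat these cosets for all $m\geqslant1$.

Suppose that $Z\notin\ell^m\Lambda$. Dividing by a power of $\ell$ lowers $m$ and $n$ by the same amount, so we may assume $Z\notin\ell\Lambda$. If $v(\det Z)<m$, the sequence vanishes for $n\geqslant m$. Otherwise $Z$ is not scalar modulo $\ell$, so the map $(\operatorname{tr},\det)$ is smooth at its reduction. By Hensel's lemma, $(t,u)=(\operatorname{tr},\det)$ is uniformly distributed on $(\operatorname{tr}Z+\ell^m\Z_\ell)\times\ell^m\Z_\ell$. By \eqref{newton}, the condition is $v(u)\geqslant n+\min(v(t),n)$. For $n\geqslant m$ the sequence is thus proportional to
$$\ell^{-(k+1)n}\int_{\operatorname{tr}Z+\ell^m\Z_\ell}\ell^{-(k+1)\min(v(t),n)}\,dt\,,$$
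whose exponents are among $k+1$ and $2k+3$.

If $Z\in\ell^m\Lambda$, we rescale to the sequence $J_n(\Lambda)$ with $n\geqslant0$. It satisfies
$$J_n(\Lambda)-\ell^{-2k-4}J_{n-1}(\Lambda)=J_n(\Lambda\setminus\ell\Lambda)\,,$$
and for $n\geqslant1$ the right side is covered by the previous case. The only new exponent is $2k+4\leqslant N$.
\end{proof}

\begin{exa}\label{gm}
Let $G\subset K^\times$ be torsion-free of rank $r$. Kummer theory gives $W=V^r$, so the only exponent is $r+1$. The formula then shortens to
$$D=\frac{\ell^{r+1}D_{n+1}-D_n}{\ell^{r+1}-1}\qquad(n\geqslant s)\,.$$
Here the $D_n$ are the partial sums of the series for the density in \cite{DP}.
\end{exa}

\begin{exa}
We return to the question of the introduction. Here $\ell=3$, and $X$ is the Weil restriction of $\mathbb G_m$ from $\Q(i)$ to $\Q$. The Frobenius eigenvalues are $p,p$ if $p$ splits, and $p,-p$ if $p$ is inert. The primes $2+i$ and $2-i$ are unramified in $\Q(i,\mu_{3^\infty})$, so for $G=\langle2+i\rangle$ we have $\cG=\Z_3^2\rtimes\Gamma$ and $s=1$. Counting the split and the inert primes separately gives
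$$D_1=\tfrac14\,,\qquad D_{n+1}-D_n=\tfrac12\cdot27^{-n}+9^{-n}\,.$$
The exponents are $2$ and $3$, so $D=(D_1-36D_2+243D_3)/208=\frac{41}{104}$. For $G=\langle(2+i)^3\rangle$ the two terms of $D_{n+1}-D_n$ are multiplied by $9$ and by $3$ respectively, and the same formula gives $\frac{83}{104}$.
\end{exa}

\subsection{The range of validity}\label{sharp}
Suppose that $D-D_n$ agrees with a multiple of $\ell^{-kn}$ for $n\geqslant n_1$ but not for $n=n_1-1$, where $1\leqslant k\leqslant N$. Since $C_0(Q)\neq0$, both of our formulas then fail for $n=n_1-1$.

First let $X=\mathbb G_m$ and $K=\Q(\mu_{\ell^s})$ with $s\geqslant2$, and let $G$ be generated by a prime number different from $\ell$. Then $\cG=\Z_\ell\rtimes(1+\ell^s\Z_\ell)$, the level is $s$, and $\delta=0$. By \eqref{orbit}, the difference $D-D_n$ is a positive multiple of $\ell^{-2\max(n,s)}$. So for every $\ell$ the formulas fail for $n=s+\delta-1$.

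Next let $X$ be an elliptic curve with complex multiplication by an order of conductor $\ell^a$, in a field in which $\ell$ is inert. Let $G$ be generated by a point of infinite order, so that $W=V$ and $O=P_\Q$ by Kummer theory, see \cite[Section~2]{LP}. Replace $K$ by $K_m$ for a large $m$. By the argument of Remark~\ref{tower}, we have $\Gamma_p=L(m)$ for all $p$, so $s=m$. Then $D-D_n$ is proportional to the integral of $|\det|$ over $\ell^n\OO\cap\ell^s(\Z_\ell+\ell^a\OO)$. This set equals $\ell^n\OO$ exactly when $n\geqslant s+a$, so the formulas fail for $n=s+a-1$. Hence the range in Theorem~\ref{theorem1} is sharp. As $a$ is arbitrary, the defect cannot be dropped from Theorem~\ref{theorem2}.

\begin{thebibliography}{99}

\bibitem{Bogomolov} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C.~R.~Acad.~Sci.~Paris \textbf{290} (1980), 701--703.

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

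\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment.~Math.~Helv.~\textbf{39} (1964), 111--164.

\bibitem{BP} P.~Bruin and A.~Perucca, \emph{Reductions of points on algebraic groups, II}, arXiv:1802.08527.

\bibitem{Chi} W.~Chi, \emph{$\ell$-adic and $\lambda$-adic representations associated to abelian varieties defined over number fields}, Amer.~J.~Math.~\textbf{114} (1992), 315--353.

\bibitem{DP} C.~Debry and A.~Perucca, \emph{Reductions of subgroups of the multiplicative group}, arXiv:1312.6620.

\bibitem{Denef} J.~Denef, \emph{On the degree of Igusa's local zeta function}, Amer.~J.~Math.~\textbf{109} (1987), 991--1008.

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent.~Math.~\textbf{73} (1983), 349--366.

\bibitem{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S.~DeBacker and P.~J.~Sally,~Jr., University Lecture Series 16, Amer.~Math.~Soc., 1999.

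\bibitem{Hasse} H.~Hasse, \emph{\"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\neq0$ von gerader bzw.\ ungerader Ordnung mod $p$ ist}, Math.~Ann.~\textbf{166} (1966), 19--23.

\bibitem{Howe} R.~Howe, \emph{The Fourier transform and germs of characters (case of $\GL_n$ over a $p$-adic field)}, Math.~Ann.~\textbf{208} (1974), 305--322.

\bibitem{JR} R.~Jones and J.~Rouse, \emph{Galois theory of iterated endomorphisms}, Proc.~Lond.~Math.~Soc.~\textbf{100} (2010), 763--794.

\bibitem{LR} K.~Liang and J.~Rouse, \emph{The density of odd order reductions for elliptic curves with a rational point of order $2$}, arXiv:1810.10583.

\bibitem{LP} D.~Lombardo and A.~Perucca, \emph{Reductions of points on algebraic groups}, arXiv:1612.02847.

\bibitem{Mostow} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer.~J.~Math.~\textbf{78} (1956), 200--221.

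\bibitem{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent.~Math.~\textbf{116} (1994), 393--408.

\bibitem{ND} K.-H.~Nguyen-Dang, \emph{Ribet points, geometric divisibility sequence and order of reductions on semiabelian varieties}, arXiv:2608.19742.

\bibitem{Perucca} A.~Perucca, \emph{Reductions of one-dimensional tori}, Int.~J.~Number Theory \textbf{13} (2017).

\bibitem{Serre} J.-P.~Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in \OE uvres, vol.~IV, Springer, 2000.

\bibitem{Sgobba} P.~Sgobba, \emph{Divisibility conditions on the order of the reductions of algebraic numbers}, arXiv:2110.08911.

\bibitem{Slodowy} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Mathematics 815, Springer, 1980.

\bibitem{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc.~Sympos.~Pure Math.~\textbf{33}, part~1 (1979), 29--69.

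\bibitem{Zywina} D.~Zywina, \emph{Determining monodromy groups of abelian varieties}, arXiv:2009.07441.

\end{thebibliography}
\end{document}
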